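\documentclass[amsmath,amssymb,prd,onecolumn,nofootinbib]{revtex4}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}
\title{Causal and Stable Anisotropic Tolman V Solutions\\
and a Compactness Limit for Gravitational Decoupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how compact an anisotropic version of the Tolman V solution can be if it is radially stable and made of causal elastic matter with nonnegative radial pressure. Minimal geometric deformations with these properties exist if and only if $M/R<1/3$. We give explicit stable solutions throughout this range and remove their central singularity. When both metric functions are deformed, so that every static sphere is allowed, we prove that $M/R<10/23\simeq0.4348$, whatever the equation of state and the anisotropy. We also construct a regular, causal and radially stable sphere that obeys all the energy conditions and has $M/R=13/30\simeq0.4333$. The bound, which lies below Buchdahl's value $4/9$, is therefore optimal to within $1/690$.
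\end{abstract}

\maketitle

\section{Introduction}

Gravitational decoupling by minimal geometric deformation (MGD) turns a perfect fluid solution into an anisotropic one by changing its radial metric function. Ovalle \cite{O1} formulated the method, applied it with his collaborators to the Tolman IV solution \cite{O2}, and later allowed the temporal function to change as well \cite{O3}. Zubair and Azmat \cite{ZA} applied MGD to the Tolman V solution \cite{Tol}. They verified the energy and causality conditions graphically at $M/R=1/4$, and inferred from an adiabatic index that their solution, which has a singular center, is prone to collapse. The same seed has since been treated in modified gravity \cite{fRT}.

Radial stability is decided by the pulsation equation \cite{Ch}, which involves the response of the matter as well as its equilibrium profile. Gleiser and Dev \cite{GD} found that anisotropy can improve the stability of cores with $\rho\propto r^{-2}$. Santana et al.\ \cite{Sa} computed the modes of a decoupled Tolman IV star for two prescribed responses, and Deshpande and Pandya \cite{DP} showed that changing the response can reverse the stability of a fixed equilibrium. Relativistic elasticity \cite{CQ} derives both the response and the wave speeds from one energy function. Its pulsation equation was obtained by Karlovini, Samuelsson and Zarroug \cite{KSZ}.

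One motive for introducing anisotropy is that it evades Buchdahl's bound $M/R\le4/9$ \cite{Bu}. With the dominant energy condition and nonnegative radial pressure, Andr\'easson's theorem \cite{An,KaS} gives $M/R\le24/49\simeq0.490$. The further effect of causality and stability has been studied in particular models. Alho et al.\ \cite{Al} surveyed a family of elastic materials numerically and found $M/R\lesssim0.462$ for causal stars and $M/R\lesssim0.389$ for causal and radially stable ones. Luz and Carloni \cite{LC} conjectured the model-dependent limit $0.4193$. A causal thin shell with a flat interior can be radially stable up to $0.4219$ \cite{BLP,Id}. To our knowledge, no bound that exploits stability has been proved for arbitrary causal elastic matter.

We prove two results. In both, a star has positive density and nonnegative radial pressure (Sec.~IV), causal means that all elastic wave speeds are real and at most one (Sec.~VII~B), and stability refers to linear radial perturbations (Sec.~VII~C).

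\medskip\noindent\textbf{Result 1.} \emph{Causal and stable minimal deformations of Tolman V exist if and only if $M/R<1/3$. Every causal one with $M/R>1/3$ is unstable. If the exponent $n=M/(R-2M)$ and the coupling $\beta$ satisfy $0<n<1$, $0\le\beta\le1$ and}
\begin{equation}\label{region}
\beta(1-n^2)(4+3n)>(1-\beta)(1+2n)(n^2+4n-4),
\end{equation}
\emph{then the solution of \cite{ZA} obeys all the energy conditions and is stable for an explicit causal material. These properties can be retained while its center is replaced by an arbitrarily small regular core.}

\medskip\noindent\textbf{Result 2.} \emph{Every causal elastic star with $M/R\ge10/23$ is unstable. There is a causal and stable elastic star with $M/R=13/30$ that has a regular center, has bounded density and obeys all the energy conditions.}
\medskip

Sections II--IV give the field equations, the deformations and the junction conditions. Section V recalls the Tolman V fluid and Sec.~VI constructs the anisotropic solutions. The two results are proved in the physical analysis of Sec.~VII, and the last section discusses their scope.

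\section{Gravitational Decoupling of Einstein's Field Equations}

In geometrized units, consider the metric
\begin{equation}
ds^2=e^{2\Phi(r)}dt^2-\frac{dr^2}{f(r)}-r^2(d\theta^2+\sin^2\theta\,d\varphi^2).
\end{equation}
Its source is a perfect fluid $(\rho_0,P_0)$ together with an additional tensor $\beta\phi_{\mu\nu}$. The total density and pressures are $\rho=\rho_0+\beta\phi^0_0$, $P_r=P_0-\beta\phi^1_1$ and $P_t=P_0-\beta\phi^2_2$. From now on $s=\ln r$, a dot denotes $d/ds$, a prime denotes $d/dr$, and a hat denotes multiplication by $8\pi r^2$. We write
\begin{equation}
k=\sqrt f,\quad z=\dot\Phi,\quad u=\frac{1-f}{2f},\quad
w=\rho+P_r,\quad w_t=\rho+P_t,\quad \sigma=P_t-P_r .
\end{equation}
The field equations are
\begin{equation}\label{field}
\hat\rho=1-f-\dot f,\qquad
\hat P_r=(1+2z)f-1=2f(z-u),\qquad
\hat P_t=f(\dot z+z^2)+\tfrac12(1+z)\dot f .
\end{equation}
They imply $\hat w=2zf-\dot f$ and the conservation law $\dot P_r=-zw+2\sigma$. In particular, a region with $P_r=0$, which has the geometry of an Einstein cluster \cite{Ei,Fl}, satisfies
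\begin{equation}\label{cluster}
f=\frac1{1+2z},\qquad P_t=\tfrac12z\rho .
\end{equation}

\section{Minimal and Extended Geometric Deformation}

Let $\nu$ be the radial metric function of the fluid. A minimal deformation keeps $\Phi$ and sets $f=\nu+\beta h$. Equations (\ref{field}) are affine in $f$, so the additional source obeys
\begin{equation}
\hat\phi^0_0=-h-\dot h,\qquad
\hat\phi^1_1=-(1+2z)h,\qquad
\hat\phi^2_2=-h(\dot z+z^2)-\tfrac12(1+z)\dot h .
\end{equation}
The function $h$ is arbitrary. Hence the minimal deformations of a seed are all the static spheres that share its $\Phi$. An extended deformation \cite{O3} also changes $\Phi$ freely, and therefore reaches every static sphere.

\section{Junction Conditions}

Matching to the Schwarzschild metric at $r=R$ without a surface layer requires $e^{2\Phi(R)}=f(R)=1-2M/R$ and $P_r(R)=0$. Thus
\begin{equation}\label{junction}
z(R)=u(R)=U,\qquad U=\frac{M}{R-2M},\qquad \frac MR=\frac{U}{1+2U}.
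\end{equation}
By a \emph{star} we mean a matched solution such that $\rho>0$ and $P_r\ge0$ for $0<r<R$, the functions $f$ and $z$ are continuous and piecewise smooth, and $f$, $1/f$, $z$, $\dot f$, $\dot z$ are bounded. This allows regular centers, centers of Tolman V type, and finite jumps of the density. No monotonicity is assumed. Since $[r(1-f)]'=\hat\rho>0$ and $P_r\ge0$, every star satisfies
\begin{equation}\label{uz}
0\le u\le z .
\end{equation}

\section{Interior Perfect Fluid for the Tolman V Solution}

Put $q=1+2n-n^2$ and $X=(r/R)^{2q/(1+n)}$. The Tolman V solution whose pressure vanishes at $R$ is
\begin{gather}
e^{2\Phi}=B^2r^{2n},\qquad \nu=\frac1q\Big(1-\frac{n^2X}{1+2n}\Big),\\
\hat\rho_0=\frac nq\Big(2-n+\frac{n(3-n)}{1+n}X\Big),\qquad
\hat P_0=\frac{n^2}{q}(1-X).
\end{gather}
Its minimal deformations are the stars with $z\equiv n$. By (\ref{junction}) they all have $M/R=n/(1+2n)$, so that $n=1$ corresponds to $M/R=1/3$. For $0<n<1$, the range $0\le X\le1$ gives
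\begin{equation}\label{seed}
\hat\rho_0-\hat P_0\ge\frac{2n(1-n)}q,\qquad
\hat\rho_0+\hat P_0=\frac{2n}{q}\Big(1+\frac{n(1-n)}{1+n}X\Big)\le\frac{2n}{1+n}.
\end{equation}

\section{Anisotropic Solutions}

\subsection{The mimic solution and its regular version}

The constraint $\phi^1_1=P_0$ yields the solution of \cite{ZA},
\begin{equation}\label{mimic}
z=n,\qquad f=(1-\beta)\nu+\frac{\beta}{1+2n},
\end{equation}
for which
\begin{equation}\label{matter}
\hat\rho=(1-\beta)\hat\rho_0+\frac{2n\beta}{1+2n},\qquad
\hat P_r=(1-\beta)\hat P_0,\qquad
\hat\sigma=\frac{n^2\beta}{1+2n}.
\end{equation}
We take $0<n<1$ and $0\le\beta\le1$.

To remove the singularity, fix any $r_0<R$ and change the solution in two zones inside $r_0$. In the outer zone, let $\beta$ in (\ref{mimic}) depend smoothly on $s$ and increase inward to $1$, with $|\dot\beta|\le\varepsilon$. The formula for $\hat P_r$ in (\ref{matter}) remains exact, and the other two hold with uniform errors $O(\varepsilon)$. In the inner zone, impose (\ref{cluster}) and let $z$ decrease smoothly inward from $n$, with $z\propto r^2$ near $r=0$. There $\hat\rho=2zf+2f^2\dot z>0$, and the metric is smooth at the center.

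\subsection{A core surrounded by a crust}

Take a core with $P_r=0$ that ends at $s=s_-$, where $z=z_-$, and choose $U>z_-$. Put $k_-=(1+2z_-)^{-1/2}$, $k_+=(1+2U)^{-1/2}$ and $y=zk$. In the crust $s_-\le s\le s_-+\ell$, let $(k,y)$ be the affine function of $s$ that runs from $(k_-,z_-k_-)$ to $(k_+,Uk_+)$. Equations (\ref{field}) become
\begin{equation}\label{crust}
\hat P_r=2k\Big(y-\frac{1-k^2}{2k}\Big),\qquad
\hat w=2k(y-\dot k),\qquad
\hat P_t=k(\dot y+\dot k)+y^2 .
\end{equation}
The path is a chord of the convex curve $y=(1-k^2)/2k$. Hence $P_r\ge0$, with equality at both ends, and the outer end satisfies (\ref{junction}). As $\ell\to0$ we have, uniformly in the crust,
\begin{equation}\label{thin}
\hat w=\frac{2k(k_--k_+)}{\ell}+O(1),\qquad
\frac{P_r}\rho\to0,\qquad
\frac{P_t}\rho\to\frac14\Big(\frac1{k_-k_+}-1\Big).
\end{equation}
We keep $\ell$ small but positive, so the density of the crust is finite. Fluid cores bounded by a distributional shell were considered in \cite{RP}. We use two models.
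\begin{itemize}
\item[(a)] The core is Florides' uniform sphere \cite{Fl}, with $1-f\propto r^2$. It ends at $z_-=2/5$, and $U=13/4$. This star is regular and has $M/R=13/30$.
\item[(b)] The core is the anisotropic Tolman V solution (\ref{mimic}) with $n=1/5$ and $\beta=1$, and $U=11/4$. This star has $M/R=11/26\simeq0.4231$.
\end{itemize}

\section{Physical Analysis}

\subsection{Energy conditions}

For small $\varepsilon$ and $\ell$, every solution of Sec.~VI satisfies
\begin{equation}\label{EC}
0\le P_r<\rho,\qquad 0\le P_t<\rho .
\end{equation}
For the mimic solution this follows from (\ref{seed}) and (\ref{matter}). On $r\le r_0$ these formulas bound $\hat P_t$, $\hat\rho-\hat P_r$ and $\hat\rho-\hat P_t$ below by positive constants, uniformly in $\beta$, so the $O(\varepsilon)$ errors do no harm. In the regions with $P_r=0$ we have $P_t/\rho=z/2<1/2$. In the crusts, $1/(k_-k_+)$ equals $\sqrt{27/2}$ or $\sqrt{91/10}$. Both numbers lie between $1$ and $5$, so (\ref{thin}) gives (\ref{EC}).

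The inequalities (\ref{EC}) imply the null, weak, strong and dominant energy conditions. They also give $w_t<2w$.

\subsection{Causality conditions}

Ratios of equilibrium gradients, such as $P_t'/\rho'$, compare different layers and need not be wave speeds. We therefore treat the total source as an elastic medium \cite{CQ}. Its particles are labeled by three scalars $Y^i$, and its Lagrangian is $-\rho(Y,H)$ with $H^{ij}=-g^{\mu\nu}\partial_\mu Y^i\partial_\nu Y^j$. The function $\rho(Y,H)$ must respect the spherical symmetry of the star. It may vary piecewise smoothly from layer to layer and need not be isotropic. Perfect fluids are included.

At a given point, choose the labels so that $H=\mathbf 1$ in equilibrium, with axis $1$ radial. Then
\begin{equation}\label{expand}
\rho(Y,\mathbf 1+2\epsilon)=\rho+w\epsilon_{11}+w_t(\epsilon_{22}+\epsilon_{33})+\tfrac12S(\epsilon)+\dots,
\end{equation}
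where $S$ is a quadratic form on symmetric matrices. Put $Y^i=x^i+\chi^i$ in a local rest frame. The part of the Lagrangian that is quadratic in derivatives of $\chi$ is
\[
\tfrac12\Big[\|\partial_t\chi\|^2-\sum_i\|\partial_i\chi\|^2-S(\partial_{(i}\chi_{j)})\Big],
\qquad \|\chi\|^2=w\chi_1^2+w_t(\chi_2^2+\chi_3^2).
\]
The squared wave speeds along a unit vector $e$ are thus the stationary values of $1+S(e\odot\chi)/\|\chi\|^2$, where $(e\odot\chi)_{ij}=e_{(i}\chi_{j)}$. We call the star \emph{causal} if $w,w_t>0$ and all these values lie in $[0,1]$ throughout its interior. Equivalently,
\begin{equation}\label{causal}
-|e|^2\|\chi\|^2\le S(e\odot\chi)\le0\qquad\text{for all vectors }e,\chi .
\end{equation}

A radial motion has $H=\diag(e^{-2a},e^{-2b},e^{-2b})$, where $a$ and $b$ are the radial and tangential strains. The pressures are $P_r=-\rho-\partial_a\rho$ and $P_t=-\rho-\frac12\partial_b\rho$. By (\ref{expand}), their Lagrangian variations are
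\begin{equation}\label{response}
\Delta P_r=-K_ra-2Lb,\qquad \Delta P_t=-(L+\sigma)a-2K_tb,
\end{equation}
where the moduli are defined by
\begin{equation}\label{Q}
Q(a,b)\equiv K_ra^2+4Lab+4K_tb^2=wa^2-4w_tab+S\big(\diag(a,b,b)\big).
\end{equation}

Causality limits this form:
\begin{equation}\label{stiff}
Q(a,b)\le wa^2+4wab+4w_tb^2\qquad\text{for }a,b\ge0 .
\end{equation}
To prove it, insert $e=\chi=(\sqrt a,\pm\sqrt b,\pm\sqrt b)$ in the upper inequality of (\ref{causal}) and average over the four choices of sign. The cross terms cancel, leaving
\[
S\big(\diag(a,b,b)\big)+4ab\,[S(e_1\odot e_2)+S(e_1\odot e_3)]+4b^2S(e_2\odot e_3)\le0,
\]
where the $e_i$ are the frame vectors. The lower inequality of (\ref{causal}) bounds the last three values of $S$ from below by $-w$, $-w_t$ and $-w_t$. Hence $S(\diag(a,b,b))\le4(w+w_t)ab+4w_tb^2$, which is (\ref{stiff}).

We also need explicit causal materials. Given a star, choose functions $A$ and $K$ of the layer such that
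\begin{equation}\label{range}
0\le A\le K<w_t,\qquad A<w .
\end{equation}
Define
\begin{equation}\label{material}
\rho(Y,H)=c_0+\tfrac12\big[(w_t-K)\tr H+(K-A-\sigma)H^{11}+(K-A)(\cof H)_{11}+A\det H\big].
\end{equation}
The coefficients keep the equilibrium values of each layer, and $c_0$ is fixed by the equilibrium density. This is a layered variant of the rigid solids of \cite{KS,Na}. Its first derivatives agree with (\ref{expand}), so the given star is an equilibrium of this material. Its second derivatives give $S(\epsilon)=4(K-A)(\cof\epsilon)_{11}+4A\tr\cof\epsilon$. Since $\cof(e\odot\chi)=-\frac14(e\times\chi)\otimes(e\times\chi)$, for $|e|=1$ and $\chi\ne0$ we have
\[
0\le-S(e\odot\chi)=(K-A)(e\times\chi)_1^2+A|e\times\chi|^2\le A\chi_1^2+K(\chi_2^2+\chi_3^2)<\|\chi\|^2 .
\]
All wave speeds, in all directions, therefore lie in $(0,1]$. The moduli are
\begin{equation}\label{moduli}
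K_r=w,\qquad L=2A-w_t,\qquad K_t=K .
\end{equation}
Near a regular center we shall have $K-A=0$ or $K-A=\sigma$. The terms of (\ref{material}) that single out the radial direction are then proportional to $\sigma=O(r^2)$, and the material is smooth there.

\subsection{Stability conditions}

Let $\xi$ be the Lagrangian change of the areal radius. Equations (49) and (52) of \cite{KSZ}, which hold for any matter, read in our notation
\begin{gather}
a=\xi'-\Phi'\xi,\qquad b=\xi/r,\\
\frac{w}{fe^{2\Phi}}\,\partial_t^2\xi=-\frac{k}{r^2e^{2\Phi}}\Big(\frac{r^2e^{2\Phi}}{k}\Delta P_r\Big)'
+\frac{2\Delta P_t+2\sigma a+Vb}{r},\label{pulse}\\
V=(4z-2)\sigma+\Big(z^2+2z-1+\frac1f\Big)w .
\end{gather}
At the surface $\Delta P_r=0$. At a material interface $\xi$ and $\Delta P_r$ are continuous.

Set $\xi=e^{\Phi}\zeta(s)e^{i\omega t}$, so that $(a,b)$ has amplitude $(e^\Phi/r)(\dot\zeta,\zeta)$. Multiply (\ref{pulse}) by $8\pi r^2e^{2\Phi}\zeta/k$, integrate by parts in $r$, and use (\ref{response}). The result is $\omega^2I=E$, where
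\begin{equation}
E[\zeta]=\int\Omega\,\big[\hat Q(\dot\zeta,\zeta)-\hat V\zeta^2\big]ds,\qquad
I[\zeta]=\int\Omega\,\frac{r^2\hat w}{fe^{2\Phi}}\,\zeta^2ds,\qquad
\Omega=\frac{e^{3\Phi}}{rk}.
\end{equation}
The surface and interface conditions are the natural boundary conditions of $E$. We use continuous, piecewise $C^1$ trial functions that vanish near $r=0$. As usual, the star is \emph{stable} if $E\ge\omega_0^2I$ for some $\omega_0>0$ and all trial functions, and \emph{unstable} if $E<0$ for one of them. At a regular center these functions approximate every regular displacement in energy. At a singular center they select the Friedrichs boundary condition, and an instability found with them holds for any self-adjoint boundary condition there.

Our estimates involve the combination
\begin{equation}\label{J}
J=4w_t-V=(6-4z)\sigma+\Big(5-2z-z^2-\frac1f\Big)w .
\end{equation}
In a region with $P_r=0$, Eq.~(\ref{cluster}) reduces it to
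\begin{equation}\label{Jc}
J=(1-z)(4+3z)\,w .
\end{equation}
For any function $F$, define $\mathcal DF=k\dot F+(3z-1)kF$, so that
\begin{equation}\label{total}
\frac{d}{ds}\big(k\Omega F\zeta^2\big)=\Omega\,\big(\zeta^2\mathcal DF+2kF\zeta\dot\zeta\big).
\end{equation}
The central identity is
\begin{equation}\label{key}
\hat J=\mathcal DG+4-10f(1-z)^2,\qquad G=k(6z-4-2z^2)-\frac2k .
\end{equation}
Indeed, by (\ref{field}) both sides of the first equation equal
\[
(6-4z)f\dot z+\Big(3z-2-z^2+\frac1f\Big)\dot f+f(-6z^3+10z^2+2z-6)+6-6z .
\]
The identity places all derivatives of $f$ and $z$ in a total derivative. At a point where $P_r=0$, in particular at the surface,
\begin{equation}\label{Gamma}
G=-\Gamma(z),\qquad \Gamma(z)=\frac{6-2z+2z^2}{\sqrt{1+2z}},\qquad
\frac{d\Gamma}{dz}=\frac{2(z-1)(3z+4)}{(1+2z)^{3/2}} .
\end{equation}

\emph{Test for instability.} If $\zeta\ge0$ and $\dot\zeta\ge0$, then (\ref{stiff}) gives, for every causal material,
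\begin{equation}\label{Eplus}
E[\zeta]\le E_+[\zeta]=\int\Omega\,\big[\hat w(\dot\zeta^2+4\zeta\dot\zeta)+\hat J\zeta^2\big]ds .
\end{equation}
The right side depends only on the equilibrium. Suppose that $\zeta>0$ and $\dot\zeta=v\zeta$, where $v\ge0$ is bounded and
\begin{equation}\label{decay}
3z-1+2v\ge\tfrac12 .
\end{equation}
Then $\Omega\zeta^2=O(r^{1/2})$ at the center. Multiply $\zeta$ by a nondecreasing cutoff that rises from $0$ to $1$ on $[s_0,s_0+1]$. The product is a trial function to which (\ref{Eplus}) applies. Since $\hat w$ and $\hat J$ are bounded, its $E_+$ tends to $E_+[\zeta]$ as $s_0\to-\infty$, while its $I$ stays bounded away from zero. Consequently $E_+[\zeta]<0$ proves instability, and $E_+[\zeta]\le0$ excludes stability.

\emph{Test for stability.} For the material (\ref{material}) we complete the square by Jacobi's method. For continuous, piecewise smooth $F$, put
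\begin{equation}\label{Ric}
\mathcal R[F]=\mathcal DF+\frac{(kF-2\hat L)^2}{\hat w}-\hat J+4(\hat w_t-\hat K).
\end{equation}
Equations (\ref{moduli}) and (\ref{total}) give
\[
E=\big(k\Omega F\zeta^2\big)_{r=R}
+\int\Omega\Big[\hat w\Big(\dot\zeta-\frac{kF-2\hat L}{\hat w}\zeta\Big)^2-\mathcal R[F]\,\zeta^2\Big]ds .
\]
Every solution of Sec.~VI has $re^{-\Phi}$ bounded. Such a solution is therefore stable if, for some $F$,
\begin{equation}\label{test}
F(R)\ge0,\qquad \sup\frac{\mathcal R[F]}{\hat w}<0 .
\end{equation}

\subsection{Stability threshold of the minimal deformations}

Consider any causal star with $z\equiv n\ge1$. Take $\zeta=1$, which satisfies (\ref{decay}), and $F=G+\Gamma(n)$, which vanishes at $R$. By (\ref{total}) and (\ref{key}),
\[
E_+[1]=\int\Omega\,\big[4-10f(1-n)^2-(3n-1)k\,\Gamma(n)\big]ds .
\]
The bracket decreases with $f$, and $P_r\ge0$ means $f\ge1/(1+2n)$. Inserting this value gives
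\begin{equation}
E_+[1]\le\frac{2n(1-n)(4+3n)}{1+2n}\int\Omega\,ds .
\end{equation}
The star is unstable for $n>1$ and is not stable for $n=1$, whatever the deformation $h$.

Now let $n<1$, and consider the mimic solution under condition (\ref{region}). Put $T=n^2+4n-4$. Since $1/f\le1+2n$, Eq.~(\ref{J}) gives $\hat J\ge(6-4n)\hat\sigma-T\hat w$. If $T<0$, this is bounded below by a positive constant. If $T\ge0$, Eqs.~(\ref{seed}) and (\ref{matter}) give
\begin{equation}
\hat J\ge\frac{2n}{(1+n)(1+2n)}\Big[\beta(1-n^2)(4+3n)-(1-\beta)(1+2n)T\Big]>0 .
\end{equation}
In either case $J\ge cw$ for a constant $c>0$. Choose
\begin{equation}\label{choice}
A=\tfrac12w_t,\qquad K=(1-\delta)w_t,\qquad 0<\delta\le\tfrac12 .
\end{equation}
Conditions (\ref{range}) hold because $w_t<2w$, and $L=0$. Then $\mathcal R[0]/\hat w\le-c+8\delta$, so (\ref{test}) holds for small $\delta$.

The argument extends to the regular version. Increasing $\beta$ preserves (\ref{region}), so $\hat J$ has a positive lower bound in the outer zone when $\varepsilon$ is small. In the inner zone, (\ref{Jc}) gives $J\ge4(1-n)w$. Close to the center we let $\delta$ rise smoothly to $1/2$, so that $K=A$ there. This is allowed because $\mathcal R[0]/\hat w\le-(2-2z-3z^2)\le-1$ in the inner zone whenever $z\le1/3$ and $\delta\le1/2$.

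For every $n<1$, condition (\ref{region}) holds when $\beta$ is close to $1$. This proves Result 1. For $n<2\sqrt2-2$ the condition holds for all $\beta\in[0,1]$. In particular, it covers the example $n=\beta=1/2$ of \cite{ZA}.

\subsection{Compactness limit for arbitrary deformations}

We now consider any causal star. We let the growth rate $v=\dot\zeta/\zeta$ of the trial function depend on $u$ alone, and we use $F=G+k\psi(u)$ in (\ref{total}). For $0\le u\le1/2$, set
\begin{align}
v&=(1-2u)\big(1+\tfrac12u+\tfrac13u^2\big)=1-\tfrac32u-\tfrac23u^2-\tfrac23u^3,\\
\psi&=6+16u-16u^2+10u^3-4u^4 .
\end{align}
For $u\ge1/2$, set $v=0$ and $\psi=11\sqrt{u+1/2}$. Define
\begin{equation}
g=\frac12\Big[(1+2u)\frac{d\psi}{du}-\psi\Big]=
\begin{cases}(1-2u)(5+2u-5u^2+7u^3),&u\le1/2,\\ 0,&u\ge1/2.\end{cases}
\end{equation}
Both formulas for $\psi$ give $\psi=11$ and $g=0$ at $u=1/2$, so $\psi$ is $C^1$. Condition (\ref{decay}) follows from $z\ge u$. It is immediate for $u\ge1/2$, and for $u\le1/2$ we have $3u-1+2v=1-\frac43u^2-\frac43u^3\ge\frac12$.

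First we show that $v^2+4v\le g$. Both sides vanish for $u\ge1/2$. For $u<1/2$,
\[
\frac{v(v+4)}{1-2u}\le\big(1+\tfrac12u+\tfrac13u^2\big)\big(5-\tfrac32u-\tfrac23u^2\big)\le5+u+\tfrac14u^2 .
\]
The quantity $g/(1-2u)$ exceeds the right side by $u(1-\frac{21}4u+7u^2)$. This is nonnegative because $(21/4)^2<28$. Since $w>0$, we obtain
\begin{equation}\label{step1}
E_+[\zeta]\le\int\Omega\zeta^2\,(g\hat w+\hat J)\,ds .
\end{equation}

Next, $k=(1+2u)^{-1/2}$ gives $k\,d(k\psi)/ds=-g\dot f=g(\hat w-2zf)$. Combining this with (\ref{key}) and $G=k(6z-2z^2-6-4u)$, we find
\begin{equation}\label{step2}
g\hat w+\hat J=\mathcal DF+2vkF+fD(u,z),
\end{equation}
where
\begin{equation}
D(u,z)=-(10-4v)z^2+(20-12v+2g-3\psi)z+(1-2v)(\psi-6)+8(1+v)u .
\end{equation}

We claim that $D\le0$ in the whole region (\ref{uz}). For $u\le1/2$, the coefficient of $z^2$ is negative and the coefficient of $z$ is $-u(46-38u-12u^2+16u^3)\le0$. Thus $D(u,z)\le D(u,u)$, and
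\begin{align*}
D(u,u)&=u(1-2u)(36-18u+4u^2+8u^3)-uv\,(36-36u+20u^2-8u^3)\\
&=-u^3(1-2u)\Big[10-18u+\tfrac83u^2(1-u)\Big]\le0 .
\end{align*}
For $z\ge u\ge1/2$ we have $\psi\ge11$, and therefore
\[
D=-10z^2+20z-6+8u-(3z-1)\psi\le-5(2z-1)(z+1)\le0 .
\]

Insert (\ref{step2}) in (\ref{step1}) and integrate with (\ref{total}). The central boundary term vanishes by (\ref{decay}). If $U\ge1/2$, then $k\psi=11/\sqrt2$ at the surface, and
\begin{equation}
E_+[\zeta]\le\big(k\Omega\zeta^2\big)_{r=R}\Big[\frac{11}{\sqrt2}-\Gamma(U)\Big].
\end{equation}
The condition $M/R\ge10/23$ means $U\ge10/3$. Since $\Gamma$ increases for $U>1$,
\[
\Gamma(U)^2\ge\Gamma(10/3)^2=\frac{37636}{621}>\frac{121}2 .
\]
Hence $E_+[\zeta]<0$ and the star is unstable. This proves the first part of Result 2.

\subsection{Stable stars near the limit}

It remains to verify (\ref{test}) for the models of Sec.~VI~B. In their cores we take $A=(1-\delta)w$ and $K=w_t-\delta w$, which satisfy (\ref{range}) for $0<\delta<1$. Write $kF=x\hat w$. Equations (\ref{cluster}), (\ref{Jc}) and (\ref{Ric}) give
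\begin{equation}\label{core}
\frac{\mathcal R[F]}{\hat w}=\frac{\mathcal DF}{\hat w}+(x-2+z+4\delta)^2-(1-z)(4+3z)+4\delta .
\end{equation}
For bounded $x$ it suffices to make this uniformly negative at $\delta=0$, and then to take $\delta$ small.

The core of model (a) has $\hat w=6zf\propto r^2$, $\dot k=-2zk$ and $\dot z=2z(1+2z)$. At $\delta=0$ the right side of (\ref{core}) is
\[
\Pi[x]=2z(1+2z)\frac{dx}{dz}+x^2+(7z-3)x-3z+4z^2 .
\]
For $x_0=(15-4z)/(5+5z)$ and $0\le z\le2/5$,
\[
\Pi[x_0]=\frac{z}{(1+z)^2}\Big(-1+\frac{31}{25}z-\frac35z^2+4z^3\Big)\le0 .
\]
On this interval $x_0\ge67/35$, so $2x_0+7z-3>4/5$. Thus $x=x_0-\eta$ gives $\Pi[x]\le-\frac45\eta+\eta^2<0$ for a small constant $\eta>0$. Let $Z_-$ be the value of $F-G=k(6zx+6-2z+2z^2)$ at the edge of the core. At $\eta=0$ we have $Z_-=118\sqrt5/35$, and
\[
Z_-^2=\frac{13924}{245}>56.8>\frac{1815}{32}=\Gamma(13/4)^2 .
\]
We fix $\eta$ small enough that $Z_->\Gamma(U)$ still holds.

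The core of model (b) has constant $k$ and constant $\hat w=2nf$. With $x=4$ and $\delta=0$, the right side of (\ref{core}) is $4(3n-1)+(2+n)^2-(1-n)(4+3n)=-11/25$. Moreover $Z_-=\frac{182}{25}\sqrt{5/7}>6.15>\Gamma(11/4)$. So $Z_->\Gamma(U)$ holds here too.

In the crust of either model we use the material (\ref{choice}), for which $L=0$. Put $F=G+Z$, where $Z$ decreases affinely in $s$ from $Z_-$ to $\Gamma(U)$. Then $F$ is continuous and $F(R)=0$. By (\ref{key}),
\[
\mathcal R[F]=k\dot Z+4\delta\hat w_t+(3z-1)kZ-4+10f(1-z)^2+\frac{fF^2}{\hat w}.
\]
All terms after the first two stay bounded as $\ell\to0$. With (\ref{thin}) and $w_t<2w$, this gives
\begin{equation}
\frac{\mathcal R[F]}{\hat w}\le-\frac{Z_--\Gamma(U)}{2(k_--k_+)}+8\delta+O(\ell),
\end{equation}
which is negative for small $\delta$ and $\ell$. Both models are therefore causal and stable. Model (a) completes the proof of Result 2.

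As a check, an empty core has $F=0$ and $Z_-=6$. The condition $Z_->\Gamma(U)$ then reads $15k_+^3+3k_+^2-k_+-1>0$, which is the known criterion for a causal thin shell \cite{Id}.

\section{Conclusion}

We have found the exact range, $M/R<1/3$, in which a minimal deformation of the Tolman V solution can be causal and radially stable. The solutions of Zubair and Azmat cover this whole range, and their central singularity can be removed without losing stability. The collapse suggested by the adiabatic index in \cite{ZA} is thus not forced by the geometry, since a causal material with enough shear rigidity prevents it.

Deforming the temporal function allows more compact stars. An anisotropic Tolman V core with a crust is stable at $M/R=11/26$, already beyond the thin-shell threshold. For the supremum $\mathcal C_*$ of $M/R$ over all causal and radially stable elastic stars we have proved
\begin{equation}
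\frac{13}{30}\le\mathcal C_*\le\frac{10}{23}<\frac49 ,
\end{equation}
whether or not the dominant energy condition is imposed. In particular, every causal elastic star beyond Buchdahl's limit is unstable.

We have not determined the exact value of $\mathcal C_*$. The upper bound assumes $P_r\ge0$ and matter described by an elastic energy function. It does not cover gravastars, collisionless matter or phenomenological stress laws. The most compact examples are made of layered material and have a crust denser than the core, so they do not contradict the value $0.389$ found in \cite{Al} for a family of homogeneous materials. Their nonradial stability remains open, and it is a substantial question because fluid thin shells have been found to possess growing nonradial modes \cite{PSP}.

\end{document}
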